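\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}

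\begin{document}

\title{The Cohomology of Extraspecial $p$-Groups Modulo Nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mod-$p$ cohomology ring of the extraspecial group of order $p^{2n+1}$ and
exponent~$p$ is determined modulo its nilradical whenever $p\geq5$ and
$p\geq 2n-1$. For every odd~$p$ and every $n\geq2$, an algebraic cycle is
constructed whose class lies outside the subring generated by Chern classes and
transfers, even modulo nilradical. This answers a question of Green and Minh
about integral cohomology.
\end{abstract}

\maketitle

\section*{Introduction}
Let $p$ be an odd prime, let $P$ be the extraspecial group of order $p^{2n+1}$
and exponent~$p$, and let $h^*(P)$ be the quotient of $\Ho^*(P,\f)$ by its
nilradical. Tezuka and Yagita~\cite{TY} showed that some power of every element
of $h^*(P)$ lies in the subring $T[\zeta]$, where $T$ is the image of inflation
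from the central quotient~$E$, and $\zeta$ is a top Chern class. Green and
Leary~\cite{GL} took up the problem of finding $h^*(P)$ exactly, and enlarged
$T[\zeta]$ by the remaining Chern classes. Green and Minh~\cite{GM} enlarged it
further by transfers. They expressed the Chern classes in terms of their
transfers, proved that the $p^{\text{th}}$ powers of both lie in $T[\zeta]$, and
asked whether Chern classes and transfers generate integral cohomology modulo
nilradical. Minh~\cite{Minh} then decided which monomials in the Chern classes
lie in~$T$. For $n=1$ the whole cohomology ring is known~\cite{Leary}, and for
$n=2$ Yagita~\cite{Yagita} has studied integral and Brown--Peterson cohomology.

In this paper we determine $h^*(P)$ for each~$n$ and all but finitely many~$p$.
An element of $h^*(P)$ is a polynomial in~$\zeta$ whose coefficients are families
$(f_I)$, with one polynomial~$f_I$ on each Lagrangian subspace $I$ of~$E$. An
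isotropic subspace~$K$ of dimension $n-1$ lies in $p+1$ Lagrangians. Let
$T^{(r)}$ be the ring of families such that, for every~$K$, these $p+1$
polynomials agree to order~$r$ along~$K$ with a single polynomial on~$E$. It turns
out that $T=T^{(p)}$. Our main result, Theorem~\ref{thm:main}, is that
\[
h^*(P)=T^{(p-1)}[\zeta]\qquad\text{if $p\geq5$ and $p\geq2n-1$.}
\]
This covers the groups of order $p^5$ and~$p^7$ for all $p\geq5$.
Theorem~\ref{thm:generators} shows that $2^n$ elements of explicit degrees
generate this ring as a module over $T[\zeta]$.

Three results need no relation between $p$ and~$n$. The inclusion
$h^*(P)\subseteq T^{(p-1)}[\zeta]$ holds for all $p\geq5$. The $p^{\text{th}}$
power of \emph{every} element of $h^*(P)$ lies in $T[\zeta]$
(Corollary~\ref{cor:power}). Finally, Theorem~\ref{thm:segre} answers the question
of Green and Minh in the negative for all odd~$p$ and all $n\geq2$, using the
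class of a Segre variety. This class is algebraic, so the Chow ring of $BP$ is not
generated by transferred Chern classes either. Totaro~\cite{Totaro} had suggested
that such classes always generate; according to~\cite{Ziegler}, the only
counterexample known was Guillot's group $2^{1+6}_+$~\cite{Guillot}. We do not
know whether the displayed equality holds when $5\leq p<2n-1$.

The upper bound for $h^*(P)$ comes from restriction to centralizers. The lower
bound comes from an explicit complex whose cohomology maps to that of~$P$. We
handle this complex with Koszul matrix factorizations, a technique going back to
Eisenbud~\cite{Eis80}. The idea of obtaining cycles from Segre embeddings was used
by Karpenko~\cite{Karpenko} for Severi--Brauer varieties.

\section{Dickson invariants on unions of subspaces}
Let $E$ be an $\f$-vector space with basis $e_1,\dots,e_{2n}$ and dual basis
$x_1,\dots,x_{2n}$, and put $S=S(E^*)$. All subspaces are defined over~$\f$. For
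an $m$-dimensional space~$U$ of linear forms, the Dickson invariants are defined by
\[
V(U;X)=\prod_{\phi\in U}(X-\phi)=\sum_{r=0}^m(-1)^{m-r}D_r(U)X^{p^r}.
\]
This polynomial is $\f$-linear in~$X$. For a linear form $x\notin U$ we have
\begin{equation}\label{eqn:dickson}
D_r(U+\f x)=D_{r-1}(U)^p+D_r(U)V(U;x)^{p-1},
\end{equation}
where $D_{-1}=0$. Write $\Delta(\psi_1,\dots,\psi_m)=\det(\psi_j^{p^{i-1}})$ for
the Moore determinant. If $\psi_1,\dots,\psi_m$ is a basis for~$U$, then
\begin{equation}\label{eqn:moore}
\Delta(\psi_1,\dots,\psi_m,x)=\Delta(\psi_1,\dots,\psi_m)V(U;x).
\end{equation}
Let $\bb_m\subseteq S$ be the ideal generated by the Moore determinants of all
$m$-tuples in~$E^*$, with $\bb_0=S$.

\begin{lemma}\label{lemma:patch}
Let $\cX$ be a nonempty set of $k$-dimensional subspaces of~$E$, and suppose that
the image~$A$ of $S$ in $\prod_{K\in\cX}S(K^*)$ is Cohen--Macaulay. A family
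$f=(f_K)$ lies in~$A$ provided that, for each $(k-1)$-dimensional subspace~$L$,
some element of~$S$ restricts to~$f_K$ for every $K\in\cX$ containing~$L$.
\end{lemma}

\begin{proof}
The family lies in the total ring of fractions of~$A$. As $A$ is Cohen--Macaulay,
it suffices to find for each height one prime~$\qq$ an element $b\notin\qq$ with
$bf\in A$. Either $\qq$ lies on only one~$K$, or it is the ideal of some~$L$. In
both cases some $g\in S$ agrees with~$f$ on all the~$K$ through~$\qq$. Choose
$b\notin\qq$ vanishing on the other~$K$. Then $bf=bg$.
\end{proof}

\begin{lemma}\label{lemma:moore}
For $0\leq k<2n$, the ring $S/\bb_{k+1}$ is Cohen--Macaulay, and $\bb_{k+1}$ is
the ideal of polynomials vanishing on every $k$-dimensional subspace.
\end{lemma}

\begin{proof}
A point over $\overline{\mathbb F}_p$ is a zero of $\bb_{k+1}$ if and only if its
coordinates span a space of dimension at most~$k$ over~$\f$. So the zero set is
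the union of the $k$-dimensional subspaces, and has codimension $2n-k$. This is
the generic codimension for the maximal minors of a $(k+1)\times2n$ matrix, so
$S/\bb_{k+1}$ is Cohen--Macaulay \cite[Thm.~18.18]{Eis95}. At the generic point of
the subspace $x_{k+1}=\dots=x_{2n}=0$, Eqn.~\eqref{eqn:moore} shows that
$\Delta(x_1,\dots,x_k,x_l)$ is a unit multiple of~$x_l$ for $l>k$. Hence
$S/\bb_{k+1}$ is generically reduced, and therefore reduced.
\end{proof}

\begin{prop}\label{prop:Pi}
Suppose that $p\geq2n-1$. For each $0\leq i<n$ there is a monic additive
polynomial $\Pi_i(X)\in S[X]$ of degree~$p^i$, homogeneous in $X$ and the~$x_j$,
such that $\Pi_i(\phi)\in\bb_i$ for all $\phi\in E^*$.
\end{prop}

\begin{proof}
If $r\geq m$, there is a form of degree $r(p-1)$ in $m$ variables which takes the
value~$1$ at every nonzero vector of~$\f^m$. To obtain one, expand
$1-\prod_l(1-y_l^{p-1})$ and, in each monomial, raise one exponent by a suitable
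multiple of $p-1$.

Take $\Pi_0=X$ and $\Pi_1=X^p$. Since $2n\leq p+1$, there is such a form $q\in S$
of degree $p^2-1$. Take $\Pi_2=X^{p^2}-qX$. Then $\Pi_2(\phi)$ vanishes on every
line, as required.

Now let $i=k+1$ with $k\geq2$. We claim that for each~$r$ there is a $d_r\in S$
restricting to $D_r(K^*)^p$ on every $k$-dimensional~$K$. We apply
Lemmas~\ref{lemma:patch} and~\ref{lemma:moore}. Choose coordinates such that $L$
is given by $x_k=\dots=x_{2n}=0$. Let $U$ be the span of $x_1,\dots,x_{k-1}$, and
put $y_l=V(U;x_l)$ for $l\geq k$. Given $K\supset L$, let $x$ be a nonzero linear
form on~$K$ which vanishes on~$L$. The vector $(y_l)$ restricts on~$K$ to $V(U;x)$
times a nonzero vector with entries in~$\f$. There are $2n-k+1\leq p$ of
the~$y_l$, so one form in the~$y_l$ restricts to $V(U;x)^{p(p-1)}$ on all
these~$K$. The claim now follows from Eqn.~\eqref{eqn:dickson}.

Choose the $d_r$ homogeneous, with $d_k=1$, and put
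$\Pi_{k+1}=\sum_r(-1)^{k-r}d_rX^{p^{r+1}}$. Then $\Pi_{k+1}(\phi)$ restricts to
$V(K^*;\phi)^p=0$ on every~$K$.
\end{proof}

\section{Restriction to centralizers}
From now on $P=P_n$ is extraspecial of order $p^{2n+1}$ and exponent~$p$, with
centre~$Z$. We take $E=P/Z$ with its commutator form $(\,,)$, and choose the $e_j$
to be a symplectic basis. Put
\[
\phi_j=\sum_l(e_l,e_j)x_l,\qquad z_r=\sum_jx_j\phi_j^{p^r}.
\]
The $\phi_j$ are a basis for~$E^*$. First Chern classes identify $S(A^*)$ with
$h^*(A)$ for each elementary abelian group~$A$, so polynomials of degree~$d$ have
cohomological degree~$2d$.

The maximal elementary abelian subgroups $M$ of~$P$ are the preimages of the
Lagrangians $I\subset E$. Let $\rho$ be a faithful irreducible representation
of~$P$. Its weights on~$M$ form a coset $\gamma+I^*$ in~$M^*$, so its total Chern
class restricts to $V(I^*;1+\gamma)$. The classes $\zeta=c_{p^n}(\rho)$ and
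$\kappa_r=(-1)^{n-r}c_{p^n-p^r}(\rho)$, for $0\leq r<n$, therefore restrict to
$V(I^*;\gamma)$ and $D_r(I^*)$. We use three known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \emph{(Quillen~\cite{Quillen})} Restriction embeds $h^*(P)$ in
$\prod_MS(M^*)$.
\item \emph{(Tezuka--Yagita~\cite{TY}; see also \cite[\S6]{GM})} The sequence
$z_1,\dots,z_n$ is regular, and the image $T$ of $S$ in $h^*(P)$ is
$S/(z_1,\dots,z_n)$.
\item \emph{(Leary~\cite{Leary}; see also the introduction to~\cite{GL})} If $n=1$
and $p\geq5$, then $h^*(P)$ is generated by $E^*$, $\kappa_0$ and~$\zeta$.
\end{enumerate}
\end{theorem}

Conjugation by~$P$ fixes $I^*$ and moves $\gamma$ through $\gamma+I^*$, so the
invariants in $S(M^*)$ are $S(I^*)[\zeta]$. Each element of $h^*(P)$ is therefore
uniquely a polynomial in~$\zeta$ with coefficients in $\prod_IS(I^*)$.

\begin{definition}
Let $T^{(r)}$ be the ring of families $f\in\prod_IS(I^*)$ with the following
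property. For each isotropic $K\subset E$ of dimension $n-1$ there is a $g\in S$
such that, for every $I\supset K$, the difference $f_I-g|_I$ is divisible by the
$r^{\text{th}}$ power of a linear form defining $K$ in~$I$. Put $\Tt=T^{(p-1)}$.
\end{definition}

Given such a~$K$, write $K^\perp=K\oplus E_1$. The Lagrangians containing $K$ are
the $K\oplus\ell$, for $\ell$ a line in~$E_1$. Let $y_\ell$ be a coordinate
on~$\ell$. The \emph{part at~$K$} of a family is its image in
\[
\prod_{I\supset K}S(I^*)=S(K^*)\otimes\prod_\ell\f[y_\ell].
\]
The image of $S$ in this ring is $T_K=S(K^*)\otimes T_1$, where $T_1$ is the
ring~$T$ for $n=1$. As $T_1$ has dimension $\min(d+1,p+1)$ in degree~$d$, it
contains everything in degrees at least~$p$, and has codimension one in degree
$p-1$. Lemma~\ref{lemma:patch} now gives
\begin{equation}\label{eqn:Tp}
T=T^{(p)}.
\end{equation}
Let $r_K(f)\in S(K^*)$ be the sum over~$\ell$ of the coefficients of
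$y_\ell^{p-1}$ in $f_{K\oplus\ell}$. The powers $\phi^{p-1}$ of linear forms span
$T_1$ in degree $p-1$, and each is nonzero on exactly $p$ lines. So $r_K$ vanishes
on~$T_K$. It takes the value~$1$ on $\kappa=(y_\ell^{p-1})_\ell$. Consequently a
family lies in~$\Tt$ if and only if its part at each~$K$ lies in
\[
\Tt_K=T_K\oplus S(K^*)\kappa .
\]
The maps $r_K$ are $S$-linear on~$\Tt$, and their joint kernel there is~$T$.

\begin{lemma}\label{lemma:colon}
The ring $\Tt$ consists of those $f$ in the total ring of fractions of~$T$ which
satisfy $\bb_nf\subseteq T$.
\end{lemma}

\begin{proof}
Let $\qq$ be the prime ideal of~$K$. Since $\bb_n\subseteq\qq$ and
$\qq\Tt_K\subseteq T_K$, Eqn.~\eqref{eqn:Tp} gives $\bb_n\Tt\subseteq T$.

Conversely, suppose that $\bb_nf\subseteq T$. The local ring
$T_\qq=(T_K)_\qq$ is Gorenstein of dimension one, and $\bb_n$ generates its
maximal ideal by Lemma~\ref{lemma:moore}. So $(T_\qq:\bb_n)/T_\qq$ has length one,
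and is generated by~$\kappa$. Thus $f\in(\Tt_K)_\qq$, and in particular $f_I$ has
no pole along~$K$. Every zero of $\bb_n$ on~$I$ lies in some such~$K$, so $f_I$ is
a polynomial. Finally, the quotient of $\prod_{I\supset K}S(I^*)$ by $\Tt_K$ is
free over $S(K^*)$ and killed by a power of~$\qq$. It therefore embeds in its
localization at~$\qq$, and the part of $f$ at~$K$ lies in~$\Tt_K$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $h^*(P)\subseteq T^{(1)}[\zeta]$. If $p\geq5$, then
$h^*(P)\subseteq\Tt[\zeta]$.
\end{prop}

\begin{proof}
Put $r=1$ or $r=p-1$ respectively, and write $\zeta_1$ for the top Chern class
of~$P_1$. For $n=1$, the first assertion follows by restricting to~$Z$, and the
second is Theorem~\ref{thm:known}(3).

In general, the preimage of $K^\perp$ in~$P$ is $K\times P_1$. By the K\"unneth
theorem, $h^*(K\times P_1)$ lies in $B[\zeta_1]$, where
$B=S(K^*)\otimes T_1^{(r)}$. The restriction of~$\zeta$ is a monic polynomial in
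$B[\zeta_1]$ of degree $p^{n-1}$. So if $\sum f_j\zeta^j$ lies in $h^*(P)$, then
downward induction on~$j$ shows that the part at~$K$ of each~$f_j$ lies in~$B$.
\end{proof}

Since $p^{\text{th}}$ powers carry $T^{(1)}$ into $T^{(p)}$, we obtain the
following extension of \cite[Prop.~6.4 and Thm.~7.2]{GM}.

\begin{coroll}\label{cor:power}
For all odd $p$ and all~$n$, the $p^{\text{th}}$ power of every element of
$h^*(P)$ lies in $T[\zeta]$. \qed
\end{coroll}

\section{A complex which maps to cohomology}
In this section and the next two we use cohomological degrees. Let $\Lambda$ be
the exterior algebra on generators $\xi_1,\dots,\xi_{2n}$ of degree one, and put
$\iota_j=\partial/\partial\xi_j$. Given commuting operators $a_j$ and~$b_j$ on a
module, define an operator on its tensor product with~$\Lambda$ by
\[
\{a_j;b_j\}=\sum_j(a_j\xi_j-b_j\iota_j).
\]
Its square is $-\sum_ja_jb_j$. Let $u$ have degree two, and let $\tau_j$ be the
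$S$-algebra automorphism $u\mapsto u+\phi_j$ of $S[u]$. As $\tau_j^p=1$, we have a
complex of $S$-modules
\[
\cC=\Lambda\otimes S[u],\qquad \partial=\{\tau_j-1;\;x_j(\tau_j-1)^{p-1}\}.
\]

\begin{prop}\label{prop:model}
There is a homomorphism of graded $S$-modules $\Ho^*(\cC)\to\Ho^*(P,\f)$ which
sends $1$ to~$1$.
\end{prop}

\begin{proof}
Let $\z^{2n}$ be written multiplicatively, with basis~$g_j$. Let it act on the
exterior algebra on $\eta_1,\dots,\eta_{2n},\epsilon$ by
\[
g_i\eta_jg_i^{-1}=\eta_j+(e_i,e_j)\epsilon,\qquad g_i\epsilon g_i^{-1}=\epsilon,
\]
and let $\cD$ be the skew group algebra over~$\f$. Give the $\eta_j$ and
$\epsilon$ homological degree one. Each $g_j^p$ is central, so the formulae
$d\eta_j=g_j^p-1$ and $d\epsilon=dg_j=0$ make $\cD$ a differential graded algebra.
The $g_j^p-1$ form a regular sequence, so the homology of~$\cD$ is
$\f E\otimes\Lambda(\epsilon)$. We shall identify $\Ho^*(\cC)$ with
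$\Ext^*_{\cD}(\f,\f)$, and then map this to $\Ho^*(P,\f)$.

In $\cD\otimes\operatorname{End}(\cC)$, put $h_j=g_j\tau_j$ and
\[
\Theta_0=\epsilon u+\sum_l\eta_lx_l,\qquad
\Theta=\Theta_0+\{h_j-1;\;x_j(h_j-1)^{p-1}\}.
\]
Conjugation by $h_j$ adds $\epsilon\phi_j+\sum_l(e_j,e_l)\epsilon x_l=0$
to~$\Theta_0$. So $\Theta_0$ anticommutes with the second summand of~$\Theta$, and
\[
d\Theta+\Theta^2=\sum_j(g_j^p-1)x_j-\sum_jx_j(h_j-1)^p=0 .
\]
Hence $\Theta$ defines a differential on the free $\cD$-module $\cF$ on the graded
dual of~$\cC$, in such a way that $\Hom_{\cD}(\cF,\f)=(\cC,\partial)$.

Similarly, the operator $\{g_j-1;\,x_j(g_j-1)^{p-1}\}$ defines a differential on
the free $\f E$-module $\cF_E$ on the graded dual of $\Lambda\otimes S$. This is
the tensor product of the periodic resolutions for the cyclic factors of~$E$. The
inclusion $\Lambda\otimes S\subset\cC$ induces a chain map $\cF\to\cF_E$. Filter
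both sides by the degree in $\Lambda\otimes S$. All terms of $\Theta$ except
$\epsilon u$ change this degree. So the associated graded map is a direct sum of
copies of
\[
(\cD\otimes\f[u]^*,\;d+\epsilon u)\longrightarrow\cD/\epsilon\cD
\longrightarrow\f E,
\]
and both arrows are quasi-isomorphisms. Thus $\cF$ is a semifree resolution
of~$\f$, and $\Ho^*(\cC)=\Ext^*_{\cD}(\f,\f)$. Multiplication by~$x_j$ is a chain
endomorphism of~$\cF$ lifting the corresponding periodicity operator of~$\cF_E$.
It therefore acts as Yoneda multiplication by the image of
$x_j\in\Ho^2(E,\f)$.

Now let $G$ be the group generated by $g_1,\dots,g_{2n}$ and a central
element~$c$, with relations $g_ig_jg_i^{-1}=c^{(e_i,e_j)}g_j$, the exponents being
read as $0$ or~$\pm1$. Write $g\mapsto\bar g$ for the quotient map
$G\to\z^{2n}$. We have $P=G/G_0$, where $G_0$ is generated by the $g_j^p$
and~$c^p$. Defining relations for $G_0$ are that $c^p$ is central and that
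$[g_i^p,g_j^p]=(c^p)^{p(e_i,e_j)}$.

Let $\bar\cD$ be the truncation $[\cD_1/d\cD_2\to\cD_0]$, a quotient algebra
quasi-isomorphic to~$\cD$. There is a crossed homomorphism
$\delta\colon G_0\to\bar\cD_1$ with
\[
\delta(gg')=\delta(g)+\bar g\,\delta(g'),\qquad
\delta(g_j^p)=\eta_j,\qquad\delta(c^p)=\epsilon .
\]
Indeed, the relations of $G_0$ are respected because $p\epsilon=0$ and
\[
(g_j^p-1)\epsilon=d(\eta_j\epsilon),\qquad
(g_i^p-1)\eta_j-(g_j^p-1)\eta_i=d(\eta_i\eta_j).
\]
Checking on generators, we find that $d\delta(g)=\bar g-1$ and
$\delta(hgh^{-1})=\bar h\,\delta(g)\bar h^{-1}$ for $g\in G_0$ and $h\in G$.

The kernel $J$ of $\f G\to\f P$ is induced from the augmentation ideal of
$\f G_0$. So $h(g-1)\mapsto\bar h\,\delta(g)$ defines a map $J\to\bar\cD_1$, and
by the last identity this is a map of $\f G$-bimodules. We obtain a map of
differential graded algebras from $\cB=[J\hookrightarrow\f G]$ to~$\bar\cD$. All
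the maps in
\[
\f P\xleftarrow{\ \simeq\ }\cB\longrightarrow\bar\cD\xleftarrow{\ \simeq\ }\cD
\]
commute with the projections to $\f E$. They induce a homomorphism of
$\Ho^*(E,\f)$-algebras $\Ext^*_{\cD}(\f,\f)\to\Ho^*(P,\f)$.
\end{proof}

\section{Making the complex linear}
Let $\cA\subset\cC$ be the subcomplex of polynomials of degree less than $p^n$
in~$u$. We shall replace each $\tau_j-1$ by a linear form in $n$ commuting
variables. Let $t_0,\dots,t_{n-1}$ be indeterminates, with $t_i$ in degree
$-2p^i$, and put
\[
\lambda_j=\sum_{i=0}^{n-1}t_i\phi_j^{p^i},\qquad
\cK=\Lambda\otimes S[t_0,\dots,t_{n-1}].
\]
Equip $\cK$ with the operator $\partial'=\{\lambda_j;\,x_j\lambda_j^{p-1}\}$. Its
square is $-\sum_it_i^pz_{i+1}$.

\begin{prop}\label{prop:linear}
If $p\geq2n-1$, then $\cA$ is isomorphic to $\cK/(t_0^p,\dots,t_{n-1}^p)$ as a
complex of $S$-modules, with degrees raised by $2(p^n-1)$.
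\end{prop}

\begin{proof}
Put $u_i=\Pi_i(u)$, with $\Pi_i$ as in Proposition~\ref{prop:Pi}. The monomials
$\prod_iu_i^{m_i}$ with $0\leq m_i<p$ are a basis for the polynomials of degree
less than~$p^n$. Let $s_i=\partial/\partial u_i$ with respect to this basis. These
polynomials then form a free module on $\prod_iu_i^{p-1}$ over
\[
R=S[s_0,\dots,s_{n-1}]/(s_0^p,\dots,s_{n-1}^p).
\]
Since $\tau_j(u_i)=u_i+\Pi_i(\phi_j)$, Taylor's formula gives
\[
\tau_j=\prod_i\mathrm e\bigl(s_i\Pi_i(\phi_j)\bigr),\qquad\text{where}\quad
\mathrm e(X)=\sum_{m<p}X^m/m!.
\]
Define $t_i\in R$ by $\sum s_i\Pi_i(X)=\sum t_iX^{p^i}$. This is a unitriangular
change of variables, so $R=S[t_0,\dots,t_{n-1}]/(t_i^p)$ and
$\lambda_j=\sum_is_i\Pi_i(\phi_j)$.

We first prove that $\tau_j=1$ in $B=R/(\lambda_1,\dots,\lambda_{2n})$. In~$B$ we
have $\sum_is_i\Pi_i(\psi)=0$ for every $\psi\in E^*$. Take $l<n$ of these
equations, and solve for $s_0,\dots,s_{l-1}$ by Cramer's rule. The determinant of
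the system is a Moore determinant, and $\Pi_i(\psi)\in\bb_i$. Hence
\begin{equation}\label{eqn:cramer}
s_m\bb_l\subseteq\sum_{i\geq l}s_i\bb_iB\qquad\text{for $m<l$.}
\end{equation}
Consider a product $s_{m_1}\cdots s_{m_p}b$, where $b\in\bb_l$ and $l$ is the
largest of the indices. It is zero if all the indices are equal. Otherwise
Eqn.~\eqref{eqn:cramer} writes it as a combination of products of the same kind
with a larger sum of indices. So all such products vanish in~$B$. This shows that
the ideal $\sum_is_i\bb_iB$ has $p^{\text{th}}$ power zero. On this ideal
$\mathrm e$ turns sums into products, and so $\tau_j=\mathrm e(\lambda_j)=1$
in~$B$.

The $\lambda_j$ are linear in the~$s_i$, and $\lambda_j$ is the linear term of
$\tau_j-1$. Therefore $\tau_j-1=\sum_lA_{jl}\lambda_l$ for a matrix $A$ over~$R$
with entries of degree zero, congruent to the identity modulo the~$s_i$. In
particular $A$ is invertible, and $A_{jl}^p=\delta_{jl}$.

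Introduce indeterminates $Y_j$ of degree zero over~$R$, and put $Y'=AY$. A change
of basis in $R\otimes\Lambda$ carries $\{Y'_j;\,x_j{Y'_j}^{p-1}\}$ to an operator
$\{Y_j;b_j\}$, where
\[
\sum_jY_jb_j=\sum_jx_j{Y'_j}^p=\sum_jx_jY_j^p .
\]
As the $Y_j$ form a regular sequence, we have
$b_j-x_jY_j^{p-1}=\sum_lC_{jl}Y_l$ for an alternating matrix~$C$. Conjugation by
$\prod_{j<l}(1+C_{jl}\iota_j\iota_l)$ or its inverse now carries $\{Y_j;b_j\}$ to
$\{Y_j;\,x_jY_j^{p-1}\}$. Substituting $Y_j=\lambda_j$ gives the result.
\end{proof}

\begin{lemma}\label{lemma:swap}
If $p\geq2n-1$, then $\Ho^*(\cA)$ is isomorphic as an $S$-module to the cohomology
of $\cK/(z_1,\dots,z_n)=\Lambda\otimes T[t_0,\dots,t_{n-1}]$, with degrees lowered
by $\sum_{i<n}(2p^i+1)$.
\end{lemma}

\begin{proof}
Adjoin to $\cK$ exterior variables $\nu_0,\dots,\nu_{n-1}$, with $\nu_i$ in degree
$-2p^{i+1}-1$. The operator
\[
\partial'+\sum_i\bigl(t_i^p\,\partial/\partial\nu_i+z_{i+1}\nu_i\bigr)
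\]
has square zero. Taking the coefficient of~$1$ gives a surjective chain map to
$\cK/(t_i^p)$, and taking the coefficient of $\nu_0\cdots\nu_{n-1}$ gives one to
$\cK/(z_i)$.

Both kernels are acyclic. For a cycle in the first kernel, consider its component
of lowest degree in the~$\nu_i$. Since the $t_i^p$ form a regular sequence, this
component is a boundary for $\sum t_i^p\,\partial/\partial\nu_i$. Subtracting a
boundary therefore raises the lowest degree, and after finitely many steps we
reach zero. For the second kernel, use the component of highest degree and the
regular sequence $z_1,\dots,z_n$. The total shift in degree is
$2(p^n-1)-\sum_{i<n}(2p^{i+1}+1)=-\sum_{i<n}(2p^i+1)$.
\end{proof}

\section{The cohomology ring modulo nilradical}
Write $T[t]$ for $T[t_0,\dots,t_{n-1}]$. On $\Lambda\otimes T[t]$ the differential
is a sum $\partial_++\partial_-$ of two anticommuting differentials, which raise
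and lower the exterior degree by one. Here $\partial_+$ is multiplication by
\[
\sum_j\lambda_j\xi_j=\sum_it_iw_i,\qquad\text{where}\quad
w_i=\sum_j\phi_j^{p^i}\xi_j .
\]

\begin{lemma}\label{lemma:koszul}
The cohomology of $\partial_+$ vanishes in exterior degrees less than~$n$.
\end{lemma}

\begin{proof}
This is the Koszul cohomology of the $\lambda_j$ on $T[t]$, a complete
intersection of dimension~$2n$. So it suffices to show that the zero set of
the~$\lambda_j$ has dimension at most~$n$. The part where all $t_i$ vanish has
dimension $\dim T=n$. For any other value of $(t_i)$, every $\phi_j$ must be a
root of the nonzero polynomial $\sum t_iX^{p^i}$, which leaves finitely many
points.
\end{proof}

\begin{theorem}\label{thm:main}
If $p\geq2n-1$, then $\Tt[\zeta]\subseteq h^*(P)$. If in addition $p\geq5$, then
\[
\Ho^*(P,\f)/\sqrt0=T^{(p-1)}[\zeta].
\]
\end{theorem}

\begin{proof}
Let $f\in\Tt$ be homogeneous. The coefficients of $w=w_0w_1\cdots w_{n-1}$ are
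Moore determinants. So $c_0=fw$ has coefficients in~$T$, by
Lemma~\ref{lemma:colon}. Clearly $\partial_+c_0=0$. Then $\partial_-c_0$ is a
$\partial_+$-cycle of exterior degree $n-1$, and by Lemma~\ref{lemma:koszul} it
equals $-\partial_+c_1$ for some $c_1$ of exterior degree $n-2$. Continuing in
this way gives a cycle $c_0+c_1+\cdots$ whose component of highest exterior degree
is~$fw$.

The cohomology class of this cycle depends only on~$f$. For by
Lemma~\ref{lemma:koszul} and induction on the highest exterior degree, any cycle
with all components in exterior degrees less than~$n$ is a boundary. The class is
therefore an $S$-linear function of~$f$. Since $w$ has degree
$\sum_{i<n}(2p^i+1)$, Lemma~\ref{lemma:swap} gives a homomorphism of graded
$S$-modules $\Tt\to\Ho^*(\cA)$.

The image of~$1$ is nonzero, because $w\neq0$, whereas all boundaries have
coefficients in the ideal generated by the~$t_i$. As $\cA$ is spanned by~$1$ in
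degree zero, we may rescale so that $1\mapsto1$. Composing with the map of
Proposition~\ref{prop:model}, we obtain an $S$-linear map
$\theta\colon\Tt\to h^*(P)$ with $\theta(1)=1$.

Fix a Lagrangian~$I$, and choose $b\in\bb_n$ with $b|_I\neq0$. Then $bf\in T$, and
so $b\,\theta(f)=\theta(bf)=bf$. Since $S(M^*)$ is an integral domain, it follows
that $\Res_M\theta(f)=f_I$. This proves the first assertion, and
Proposition~\ref{prop:upper} gives the second.
\end{proof}

\section{Module generators}
We return to polynomial degrees. The next result is purely algebraic, and applies
throughout the range of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:generators}
If $p>n$, then $\Tt$ is generated as a $T$-module by $2^n$ homogeneous elements.
There is one of degree
\[
p^n-p^k-\sum_{s=1}^{n-k}(p^{\mu_s}-1)
\]
for each $0\leq k\leq n$ and each sequence
$k\geq\mu_1\geq\dots\geq\mu_{n-k}\geq0$.
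\end{theorem}

We need some notation. For $0\leq k<n$, let $C_k$ be the $S$-module with
generators $t_0,\dots,t_k$ in degrees $-1,\dots,-p^k$, and relations
$\sum_it_i\phi^{p^i}=0$ for $\phi\in E^*$. Its Fitting ideal is $\bb_{k+1}$. At
the generic point of a $k$-dimensional subspace it is generated by~$t_k$, and so
by Lemma~\ref{lemma:moore} it is the residue field there.

Put $M_k^m=T\otimes_SS^m(C_k)$ for $m\geq1$, and $M_{n-1}^0=T/\bb_nT$. The support
of $M_k^m$ is the union $X_k$ of the isotropic subspaces of dimension~$k$. For a
module $M$ of dimension~$k$, write $M^\vee=\Ext_S^{2n-k}(M,S(-2n))$. The complete
intersection $Q_k=S/(z_1,\dots,z_k)$ has canonical module $Q_k(a_k)$, where
$a_k=\sum_{i=1}^k(p^i+1)-2n$.

\begin{lemma}\label{lemma:CM}
Suppose that $p>n$, and put $m=n-k$. Then $M_k^m$ is Cohen--Macaulay, and
$(M_k^m)^\vee$ has a set of generators in degrees $-a_k-\sum_sp^{\mu_s}$, indexed
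by the sequences $k\geq\mu_1\geq\dots\geq\mu_m\geq0$.
\end{lemma}

\begin{proof}
Put $v_i=\sum_jx_j^{p^i}e_j\in Q_k\otimes E$ for $0\leq i\leq k$. For $i<j$ we
have $(v_i,v_j)=\pm z_{j-i}^{p^i}=0$. At a point where the $v_i$ are linearly
dependent, their span is isotropic and stable under Frobenius. So they are
dependent exactly on~$X_k$, which has codimension $2m$ in
$\operatorname{Spec}Q_k$.

Consider the graded commutative algebra
\[
\cG=Q_k[t_0,\dots,t_k]\otimes\Lambda(E)\otimes\f[b_0,\dots,b_k].
\]
Give $t_i$, $E$ and $b_i$ homological degrees $0$, $1$ and~$2$, and internal
degrees $-p^i$, $0$ and~$p^i$. Define a differential by $db_i=v_i$ and
$de=\sum_it_i(e,v_i)$ for $e\in E$. Let $\cG_j$ be the subcomplex spanned over
$Q_k$ by products of $j$ generators. If $\omega\in\Lambda^2E$ is dual to the
symplectic form, with the sign chosen so that $d\omega=\sum t_iv_i$, then
$\Omega=\omega-\sum t_ib_i$ is a cycle. Let $\cF$ be the mapping cone of
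multiplication by~$\Omega$ from $\cG_{m-2}$ to~$\cG_m$. It is a complex of free
modules of length~$2m$. Its last term has the monomials of degree~$m$ in the~$b_i$
as a basis, and $\Ho_0(\cF)=Q_k\otimes S^m(C_k)$.

Localize at a prime outside~$X_k$. The $v_i$ then span an isotropic direct
summand~$W$, and $H=W^\perp/W$ is free of rank $2m-2$. Since $m<p$, the complex
$\cG_j$ is quasi-isomorphic to $\Lambda^jH$ for $j\leq m$, and $\Omega$ induces the
Lefschetz map $\Lambda^{m-2}H\to\Lambda^mH$. In a symplectic basis this map is
defined over~$\z$, and its composite with its adjoint has eigenvalues among
$1^2,\dots,(m-1)^2$. It is therefore an isomorphism, and $\cF$ is exact
outside~$X_k$.

By the acyclicity lemma \cite[Lemma~20.11]{Eis95}, $\cF$ is a resolution. Its
length equals the codimension of the support, so $\Ho_0(\cF)$ is Cohen--Macaulay.
Its generic stalks are the residue fields of~$X_k$. Hence it is killed by all
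the~$z_i$, and equals~$M_k^m$. Finally, $(M_k^m)^\vee$ is a quotient of
$\Hom(\cF_{2m},Q_k(a_k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
By Lemma~\ref{lemma:colon},
\[
\Tt/T=\Ext^1_T(T/\bb_nT,T)=(M_{n-1}^0)^\vee(-a_n).
\]
For $0\leq k<n$ there is an exact sequence
\[
M_k^{n-k-1}(p^k)\xrightarrow{\ t_k\ }M_k^{n-k}\longrightarrow
M_{k-1}^{n-k}\longrightarrow0,
\]
where $M_{-1}^n=0$. The first map is an isomorphism at the generic points
of~$X_k$, so its kernel has support of dimension less than~$k$. As the middle term
is Cohen--Macaulay, dualizing gives an exact sequence
\[
0\to(M_k^{n-k})^\vee\to(M_k^{n-k-1})^\vee(-p^k)\to(M_{k-1}^{n-k})^\vee\to0 .
\]
So $\Tt/T$ has a filtration whose quotients are
\[
(M_k^{n-k})^\vee(p^k+\dots+p^{n-1}-a_n),\qquad 0\leq k<n.
\]
By Lemma~\ref{lemma:CM}, the $k^{\text{th}}$ quotient has $\binom nk$ generators,
in degrees
\[
a_n-a_k-(p^k+\dots+p^{n-1})-\sum_sp^{\mu_s}=p^n-p^k-\sum_s(p^{\mu_s}-1).
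\]
The generator for $k=n$ is $1\in T$.
\end{proof}

\section{An algebraic class beyond Chern classes and transfers}
In this section $p$ is any odd prime and $n\geq2$.

\begin{lemma}\label{lemma:transfer}
In cohomological degrees less than $2(p^n-p^{n-1})$, every transfer from a proper
subgroup of~$P$ is nilpotent, and every Chern class lies in $T$ modulo nilradical.
\end{lemma}

\begin{proof}
The assertion about Chern classes follows from the formula $V(I^*;1+\gamma)$. For
transfers, it suffices to take a class $c$ on a maximal subgroup~$H$, and to use
the Mackey formula. If $M\not\leq H$, then the transfer restricts to zero on~$M$,
since transfer from a proper subgroup of~$M$ is zero.

Suppose that $M\leq H$. Then $H$ moves $\gamma$ through $\gamma+U$ for a
hyperplane $U\subset I^*$. So $c$ restricts into $S(I^*)[\zeta']$, where
$\zeta'=V(U;\gamma)$, and for degree reasons only powers ${\zeta'}^j$ with $j<p-1$
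occur. The conjugates of $\zeta'$ under $P/H$ are the $\zeta'+aV(U;\psi)$ with
$a\in\f$, for a fixed $\psi\in I^*\setminus U$. The sum of their $j^{\text{th}}$
powers is zero for $j<p-1$.
\end{proof}

Choose an orthogonal decomposition $E=E'\oplus E''$ with $\dim E''=2$. Then $P$ is
a central product of $P_{n-1}$ and~$P_1$, and $\rho=\rho'\otimes\rho''$. The group
$P$ acts on the projective space $\mathbb P(\rho'')$ of dimension $p-1$. If $L$ is
the tautological line bundle, then $\rho'\otimes L$ is an equivariant subbundle of
the trivial bundle with fibre~$\rho$.

\begin{definition}
Let $\sigma$ be the pushforward from $\mathbb P(\rho'')$ to a point of the
equivariant top Chern class of $\rho/(\rho'\otimes L)$. This is an element of the
Chow group $\mathrm{CH}^d(BP)$, where $d=(p^{n-1}-1)(p-1)$. We also write $\sigma$
for its images in cohomology.
\end{definition}

Geometrically, $\sigma$ is the class of the cone of tensors of rank at most one in
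$\rho'\otimes\rho''$. Call a Lagrangian \emph{split} if it has the form
$I'\oplus\ell$ with $I'\subset E'$ and $\ell\subset E''$.

\begin{lemma}\label{lemma:segre}
If $I$ is not split, then $\sigma_I=0$. If $I=I'\oplus\ell$ and $y$ is a
coordinate on~$\ell$, then
\[
\sigma_I=\prod_{0\neq\psi\in I'^*}(y-\psi)^{p-1}.
\]
\end{lemma}

\begin{proof}
We use the localization formula for the action of $M$ on $\mathbb P(\rho'')$. If
the projection of $I$ to~$E''$ lies in a line~$\ell$, then $I$ contains
$(E'\oplus\ell)^\perp=\ell$, and so is split. Hence a non-split $I$ projects
onto~$E''$, and has no fixed points.

For split~$I$ there are $p$ fixed points $L_a$, indexed by $a\in\f$. The product
of the tangent weights at each is $-y^{p-1}$. The top Chern class of
$\rho'\otimes L_a$ is $\zeta'+aV$, where $\zeta'=V(I'^*;\gamma)$ and
$V=V(I'^*;y)$. Therefore
\[
-y^{p-1}\sigma_I=\sum_a\prod_{b\neq a}(\zeta'+bV)
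=\frac{d}{d\zeta'}\bigl({\zeta'}^p-V^{p-1}\zeta'\bigr)=-V^{p-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:segre}
Let $p$ be odd and $n\geq2$. The class $\sigma\in\Ho^{2d}(P,\z)$ does not lie,
even modulo nilradical, in the subring generated by all Chern classes and all
transfers from proper subgroups. The same is true in mod-$p$ cohomology. In
particular, $\mathrm{CH}^*(BP)$ is not generated by transferred Chern classes.
\end{theorem}

\begin{proof}
Since $d<p^n-p^{n-1}$, Lemma~\ref{lemma:transfer} shows that it is enough to prove
that $\sigma\notin T$. Take a split $I=I'\oplus\ell$ and a nonzero $\psi\in I'^*$,
and let $K\subset I$ be the kernel of $y-\psi$. Then $K$ projects onto both $I'$
and~$\ell$, so $I$ is the only split Lagrangian containing it. By
Lemma~\ref{lemma:segre}, $\sigma_I$ vanishes along~$K$ to order exactly $p-1$, and
$\sigma$ is zero on the other Lagrangians containing~$K$. Hence
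$r_K(\sigma)\neq0$, and $\sigma\notin T$. The last assertion follows by applying
the cycle map.
\end{proof}

For the group of order~$p^5$, this one class is all that is missing.

\begin{coroll}\label{cor:p5}
Let $n=2$ and $p\geq5$. Then
\[
h^*(P)=(T+T\sigma+T\kappa_1+T\kappa_0)[\zeta].
\]
In particular, both $\mathrm{CH}^*(BP)$ and $\Ho^*(P,\z)$ map onto $h^*(P)$.
\end{coroll}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:generators}, the classes $\sigma$,
$\kappa_1$, $\kappa_0$ lie in~$\Tt$, and $\Tt/T$ has three generators in the same
degrees $(p-1)^2$, $p^2-p$, $p^2-1$. So it suffices to show that none of the three
classes lies in the submodule of $\Tt/T$ generated by the earlier ones. We know
this for~$\sigma$.

Let $x$ be a coordinate on a line~$K$. Lemma~\ref{lemma:segre} and
Eqn.~\eqref{eqn:dickson} give
\[
r_K(\sigma)=x^{(p-1)(p-2)},\qquad r_K(\kappa_1)=x^{(p-1)^2},\qquad
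r_K(\kappa_0)=x^{p(p-1)}
\]
for every~$K$. A relation would thus yield a polynomial of degree at most $2(p-1)$
which is $0$ at the origin of~$\f^4$ and $1$ everywhere else. This is impossible,
as the values of a polynomial of degree less than $4(p-1)$ on $\f^4$ sum to zero.
\end{proof}

\begin{remark}
The hypothesis $p\geq2n-1$ in Theorem~\ref{thm:main} is used only to construct the
polynomials~$\Pi_i$. For $5\leq p<2n-1$ we have proved the upper bound
$h^*(P)\subseteq\Tt[\zeta]$, but equality remains open. For $p=3$ the upper bound
fails already when $n=1$, because of the Massey products in \cite[\S9]{GM}.
\end{remark}

\begin{remark}
If $\xi\in\Ho^1(P,\f)$ has Bockstein~$\phi$, then the Bockstein of $\xi c$ equals
$\phi c$ modulo nilradical. So the image of integral cohomology in $h^*(P)$
contains the ideal generated by~$E^*$. When $p\geq5$ and $p\geq2n-1$, the cokernel
is therefore generated over $\f[\zeta]$ by at most $2^n-1$ elements. We do not
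know whether it vanishes for $n\geq3$.
\end{remark}

\end{document}
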